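# Bias-preserving cat–cat CNOT gate without a thermal floor via a composite quadrature-conditional beam-splitter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Repetition codes of cat qubits need a CNOT gate whose bit-flip probability falls exponentially with the photon number $\bar n$. The recently proposed vacuum-conditional beam-splitter gate needs no engineered dissipation, but heating of its auxiliary mode sets a bit-flip floor that larger cats do not lower. Here we propose a unitary CNOT that has no such floor. It consists of three beam-splitter pulses whose strength depends on one quadrature of the control, which holds $4\bar n$ photons during the gate. For loss and heating on all modes, we derive nonperturbative bounds on every error channel. Both bit-flip probabilities fall at least as fast as $e^{-1.94\bar n}$ for thermal occupations up to $10^{-2}$. At $\bar n=12$, with a 2 MHz nonlinear coupling, the gate takes 27 ns instead of 400 ns. Its total bit-flip probability is below $6\times10^{-10}$ instead of $2\times10^{-7}$, and both phase-flip probabilities are lower.

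---

*Introduction*—Strongly biased noise can greatly reduce the hardware cost of quantum error correction. In a cat qubit stabilized by two-photon dissipation, bit flips become exponentially rare as the photon number grows, while phase flips increase only linearly [1,2]. For an idle cat under loss, the exponential suppression has now been proved [3]. A repetition or classical LDPC code can then correct the phase flips [4–6]. These codes leave bit flips uncorrected, so any floor in the bit-flip probability of a gate limits the size of the computation.

The hardest operation to protect is the CNOT [4,7]. The standard gate for dissipative cats relies on the Zeno effect, and its optimized phase-flip probability scales only as the square root of the ratio of one- to two-photon loss rates [8]. Feedback and locally flat nonlinear drives reduce this error at the cost of additional hardware [9]. Ye *et al.* [10] recently removed dissipation from the gate altogether. In their vacuum-conditional beam-splitter (VCB), a cross-Kerr shift $\chi$ decides whether the target makes a round trip through an auxiliary "bin" mode. It is the best unitary gate for dissipative cats that we know of, but it has two limitations. A thermal photon that enters or leaves the bin rotates the control through a large angle, which sets a bit-flip floor of order $\bar n_{\rm th}T_{\rm CX}/T_1$. The gate also needs a displacement echo, which doubles its duration $T_{\rm CX}$.

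We remove both limitations by conditioning the beam-splitter on a *quadrature* of the control and canceling the fluctuations of that quadrature with a composite pulse. Several ingredients are known. The round trip through a bin is from Ref. [10]. A beam-splitter whose sign is set by a confined Kerr cat was proposed in Ref. [11]. The pulse sequence is a narrowband sequence from magnetic resonance [12]. Two-level control methods have been applied to pairs of modes [13] and to qubit rotations driven by an oscillator quadrature [14]. Our contributions are the gate, in which neither cat is confined, and a proof of its noise bias at finite temperature. The proof rests on an exact integral representation of two-photon restabilization, which may be useful for other gates.

*Gate concept*—The gate acts on a control $\hat a_c$, a target $\hat a_t$ and a bin $\hat b$. The target has amplitude $\alpha=\sqrt{\bar n}$ and the control has amplitude $\alpha_c=2\alpha$. The control thus holds $4\bar n$ photons in both logical states, which is the occupation that the VCB control reaches in its OFF branch. Cats of equal size are treated below.

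With stabilization switched off, we apply

$$\hat H=\lambda\,(2\alpha_c-\hat q)\,\hat G_\varphi,\qquad \hat q=\hat a_c+\hat a_c^\dagger,\qquad \hat G_\varphi=ie^{i\varphi}\hat b^\dagger\hat a_t+{\rm h.c.},\tag{1}$$

where $\varphi$ is a pump phase. Since $\hat q$ is conserved, a pulse of length $\tau=\pi/(4\lambda\alpha_c)$ acts on the target and bin as a beam-splitter of angle

$$\theta=\frac\pi2\Big(1-\frac{q}{2\alpha_c}\Big).\tag{2}$$

For the control state $|\alpha_c\rangle$, we have $q\approx2\alpha_c$ and nothing happens. For $|{-\alpha_c}\rangle$, we have $\theta\approx\pi$, so the target visits the bin and returns with the opposite amplitude. This is a CNOT.

The form of the coupling is what removes the thermal floor. Under a cross-Kerr coupling, one stray bin photon rotates the control by an angle $\chi t$, whatever the size of the cat. Under Eq. (1), it displaces the control by at most $\lambda\tau\sim1/\alpha_c$ per pulse. This displacement is *parallel* to the line $q=0$ that separates the logical states.

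*Gate error suppression via composite pulses*—A single pulse is a poor gate. The vacuum fluctuations of $\hat q$ give $\theta$ a variance $\sigma^2=\pi^2/(64\bar n)$. About $\bar n\sigma^2\approx0.15$ photons are then stranded in the bin, however large the cats are. Each stranded photon flips the parity of both cats.

Because $\hat q$ is conserved, however, these fluctuations act like a static error in the pulse amplitude, which a composite pulse can cancel. We apply three consecutive pulses with phases

$$\varphi=0,\ \frac{2\pi}3,\ \frac{4\pi}3,\qquad\text{for a total time}\quad T=3\tau=\frac{3\pi}{8\lambda\sqrt{\bar n}}.\tag{3}$$

Let $\omega=e^{2\pi i/3}$. The amplitudes for a target photon to end in the target and in the bin are, respectively (Sec. S-III),

$$u=\cos\theta\,(1-\bar\omega\sin^2\theta),\qquad v=-\omega\sin^3\theta.\tag{4}$$

The return amplitude $u$ is $+1$ at $\theta=0$ and $-1$ at $\theta=\pi$, and it is stationary at both points. The stranded population falls to at most $15\bar n\sigma^6\le0.0551/\bar n^2$. This coherent error does not depend on $T$, so a stronger pump shortens the gate at no cost in accuracy. The protocol has no displacement, echo or idle period.

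*Gate performance*—We couple each mode to a thermal bath with decay rate $\kappa=1/T_1$ and occupation $\bar n_{\rm th}$. The bin starts in equilibrium with its bath. As in Ref. [10], errors are read off after ideal two-photon restabilization (Sec. S-I). Define

$$\nu=1+2\bar n_{\rm th},\qquad h=\sqrt{23\,\bar n\kappa T},\qquad\varepsilon=\frac{0.0551}{\bar n^3}+\frac{0.71\,\kappa T}{\bar n}.$$

Our main result is that, for all $\bar n\ge5$, $\bar n_{\rm th}\le10^{-2}$ and $\kappa T\le10^{-3}$, the bit-flip and phase-flip probabilities of the control and target obey

$$p_X^{(c)}\le4.4\sqrt{\bar n}\;e^{-2.6\bar n},\tag{5}$$

$$p_X^{(t)}\le4\sqrt{\bar n}\,(1+h)\exp\!\Big(-\frac{2\bar ne^{-\kappa T}}{\nu}+\frac{h^2}2\Big),\tag{6}$$

$$p_Z^{(c)}\le6\nu\bar n\kappa T+\bar n\varepsilon+\bar n_{\rm th},\tag{7}$$

$$p_Z^{(t)}\le(\nu\bar n+\bar n_{\rm th})(\kappa T+\varepsilon).\tag{8}$$

These bounds are proved in Secs. S-II to S-VI. They include any number of loss and heating events and involve no Fock-space truncation. The exponent in Eq. (6) is below $-1.94\bar n$ throughout the stated range. Temperature therefore changes the exponent slightly but adds no floor.

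**Table I.** Gate errors at $T_1=1$ ms and $\bar n_{\rm th}=10^{-4}$. The VCB column is taken from Table I of Ref. [10], with the mechanisms in each channel summed and the worse branch shown. The other columns are the upper bounds (5)–(8), rounded up.

| | VCB [10] | This work | This work | This work | This work |
|---|---|---|---|---|---|
| $\bar n$ | 10 | 10 | 12 | 16 | 12 |
| $\chi/2\pi$ or $\lambda/2\pi$ | 4 MHz | 2 MHz | 2 MHz | 2 MHz | 4 MHz |
| Duration | 400 ns | 29.6 ns | 27.1 ns | 23.4 ns | 13.5 ns |
| $p_X^{(c)}$ | $2.2\times10^{-7}$ | $7.2\times10^{-11}$ | $4.3\times10^{-13}$ | $1.6\times10^{-17}$ | $4.3\times10^{-13}$ |
| $p_X^{(t)}$ | $3.5\times10^{-9}$ | $2.9\times10^{-8}$ | $5.8\times10^{-10}$ | $2.3\times10^{-13}$ | $5.6\times10^{-10}$ |
| $p_Z^{(c)}$ | $4.7\times10^{-3}$ | $2.5\times10^{-3}$ | $2.5\times10^{-3}$ | $2.6\times10^{-3}$ | $1.5\times10^{-3}$ |
| $p_Z^{(t)}$ | $4.0\times10^{-3}$ | $8.7\times10^{-4}$ | $7.3\times10^{-4}$ | $6.1\times10^{-4}$ | $5.6\times10^{-4}$ |

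At $\bar n=10$, our bound on the total bit-flip probability is seven times below the VCB value, although the target bound alone is higher. At $\bar n=12$, all four bounds are below the VCB values, and the total bit-flip probability is more than 300 times smaller. The VCB cannot recover this gap with larger cats, because at fixed pulse length its floor stays in place and its loss errors grow.

The gap widens in a warmer device. At $\bar n_{\rm th}=10^{-2}$ and $\bar n=12$, Eqs. (5) and (6) sum to less than $10^{-9}$. The floor $2\bar n_{\rm th}T_{\rm CX}/T_1$ of Ref. [10] is then $8\times10^{-6}$.

The VCB column includes self-Kerr, which our model omits. Its dominant entries do not come from self-Kerr, however. Reference [10] attributes $1.7\times10^{-7}$ of the control bit-flip to bin heating, and $4.0\times10^{-3}$ of each phase-flip to loss.

*Repetition code performance*—A transversal CNOT between two code blocks acts on cats of equal size. We therefore enlarge each control from $\alpha$ to $2\alpha$ with its own stabilizer and shrink it after the gate. Under ideal stabilization these steps conserve parity, and their bit-flip probabilities sum to at most $6.5\sqrt{\bar n}\,e^{-2\bar n}$ (Sec. S-VII).

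Every physical bit flip is a logical error of the repetition code. In the usual Pauli error model, a distance-$d$ transversal gate thus has about $d$ times the physical bit-flip probability. At $d=7$, the VCB budget gives $1.5\times10^{-6}$, which misses the megaquop target of $10^{-6}$ and worsens with distance. Our bounds, including resizing, give about $1\times10^{-8}$ at $\bar n=12$ and $4\times10^{-12}$ at $\bar n=16$.

For logical memory we have only an estimate. With the last column of Table I and the 200 ns measurement slot of Ref. [10], the data phase-flip probability per round falls from $6\times10^{-3}$ to $3.5\times10^{-3}$. The ancilla phase-flip probability per gate is about the same as in the memory of Ref. [10]. Fourth-power scaling at $d=7$ then suggests a logical phase-flip rate about eight times lower. This neglects control–target correlations and assumes that the ancilla is resized within the measurement slot.

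*Discussion and outlook*—Three pulses of one interaction give a cat–cat CNOT whose exponential noise bias provably survives loss and heating of all three modes. The nonlinear term in Eq. (1) is cubic, like the longitudinal coupling of the Zeno gate, and it can be pumped in the same kind of coupler (Sec. S-VIII). The bit-flip bounds hardly depend on its strength. The phase-flip advantage does depend on it, and for the control the advantage disappears near $\lambda/2\pi=1$ MHz.

The result has three limits. First, the control must be stabilized at $4\bar n$ photons, and we have not counted loss during resizing or restabilization. Second, Eq. (5) tolerates arbitrary Kerr terms and dephasing on the target and bin, but the other bounds exclude them, and none of the bounds covers Kerr or dephasing on the control. Third, we have no counterpart of the Toffoli gate of Ref. [10]. Longer composite sequences [12] would reduce the coherent error further and may allow a smaller control.

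---

# Supplemental Material

- S-I. Error definitions and notation
- S-II. Bit-flip bound for two-photon restabilization
- S-III. Exact solution for the target and bin
- S-IV. Target cat bias preservation
- S-V. Control cat bias preservation
- S-VI. Target and control phase-flips
- S-VII. Cats of equal size
- S-VIII. Potential hardware realization

## S-I. Error definitions and notation

In this section we fix the noise model and the error probabilities. We abbreviate $n=\bar n_{\rm th}$, $\eta=e^{-\kappa T}$ and $\hat N=\hat a_t^\dagger\hat a_t+\hat b^\dagger\hat b$. Equation (3) gives

$$\lambda T=\frac{3\pi}{4\alpha_c},\qquad(\lambda T)^2=\frac{9\pi^2}{64\bar n}.$$

### A. Master equation

During the gate,

$$\dot\rho=-i[\hat H(t),\rho]+\kappa\sum_{\hat o=\hat a_c,\hat a_t,\hat b}\big\{(1+n)\mathcal D[\hat o]+n\mathcal D[\hat o^\dagger]\big\}\rho,\qquad\hat H(t)=\lambda\,(2\alpha_c-e^{\kappa t/2}\hat q)\,\hat G_{\varphi(t)}.\tag{S1}$$

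The factor $e^{\kappa t/2}$ is a pump ramp of at most about $0.05\%$ that offsets the mean decay of the control. The operator $\hat G_\varphi$ is a difference of two normal-mode photon numbers. It therefore commutes with $\hat N$ and satisfies $|\hat G_\varphi|\le\hat N$.

For any mode, let $\hat\Pi=(-1)^{\hat a^\dagger\hat a}$ and $\hat q_\gamma=\hat ae^{-i\gamma}+\hat a^\dagger e^{i\gamma}$. The commutation relations give

$$\mathcal D^\dagger[\hat a]f(\hat q_\gamma)=\tfrac12(f''-\hat q_\gamma f'),\qquad\mathcal D^\dagger[\hat a^\dagger]f(\hat q_\gamma)=\tfrac12(f''+\hat q_\gamma f').$$

In the Heisenberg picture, the bath thus acts on functions of one quadrature as

$$f\mapsto-\frac\kappa2\,\hat q_\gamma f'+\frac{\kappa\nu}2f''.\tag{S2}$$

### B. Bit-flip and phase-flip errors

Let $|\mathcal C_\pm\rangle$ be the even and odd cat states, and let $|0_L\rangle,|1_L\rangle=(|\mathcal C_+\rangle\pm|\mathcal C_-\rangle)/\sqrt2$. After the gate, a cat of size $m$ relaxes for infinite time under $\mathcal D[\hat a^2-m]$. Here $m=\bar n$ for the target and $m=4\bar n$ for the control. The relaxation conserves parity and the coherence operator $\hat J_{+-}$ of Ref. [1]. The cat ends in $|1_L\rangle$ with probability $\langle\hat E\rangle$, where

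$$\hat E=\tfrac12(1-\hat J_Z),\qquad\hat J_Z=\hat J_{+-}+\hat J_{+-}^\dagger.\tag{S3}$$

It ends in $|0_L\rangle$ with probability $\langle\hat\Pi\hat E\hat\Pi\rangle$.

*Bit flips.* The inputs are the four states $|{\pm\alpha_c}\rangle|{\pm\alpha}\rangle$. Either cat may be broadened to a displaced thermal state of occupation at most $n$. We define $p_X^{(j)}$ as the largest probability, over these inputs, that the logical value of cat $j$ violates the CNOT truth table. Using $|0_L\rangle,|1_L\rangle$ in place of coherent inputs changes $\sqrt{p_X}$ by only $O(e^{-2\bar n})$.

*Phase flips.* Each cat is prepared in $|\mathcal C_\pm\rangle$ with probability $(1\pm e^{-2m})/2$. Its average state is then the equal mixture of the two coherent states. We define $p_Z^{(j)}$ as the probability that the output parity of cat $j$ violates the CNOT rule

$$\Pi_c^{\rm out}=\Pi_c^{\rm in}\Pi_t^{\rm in},\qquad\Pi_t^{\rm out}=\Pi_t^{\rm in}.$$

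Uniform weights would change $p_Z$ by a factor $1+O(e^{-2\bar n})$.

These two complementary truth tables certify the gate, since the sum of their errors bounds the process infidelity [15].

## S-II. Bit-flip bound for two-photon restabilization

The operator $\hat J_Z$ is often approximated by ${\rm sgn}\,\hat q$. That approximation is not controlled at the level of exponentially small probabilities, so we derive an exact relation.

### A. Integral representation

Let $l=k-j$, and let $I_l$ be the modified Bessel function. In the Fock basis, the conserved quantity of Ref. [1] has the nonzero elements

$$\langle2j|\hat J_{+-}|2k+1\rangle=\sqrt{\frac{2m}{\sinh2m}}\;\frac{(-1)^lI_l(m)}{2l+1}A_{jk},\qquad A_{jk}=\sqrt{\frac{(2j-1)!!\,(2k+1)!!}{(2j)!!\,(2k)!!}}.\tag{S4}$$

The Fock wavefunctions obey $-\psi_r''+q^2\psi_r/4=(r+\tfrac12)\psi_r$. Integrating their Wronskian gives

$$(2l+1)\int_0^\infty\psi_{2j}\psi_{2k+1}\,dq=\psi_{2j}(0)\,\psi'_{2k+1}(0)=\frac{(-1)^lA_{jk}}{\sqrt{2\pi}}.$$

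The operator $\hat Z_\gamma={\rm sgn}\,\hat q_\gamma$ therefore has the elements

$$\langle2j|\hat Z_\gamma|2k+1\rangle=\sqrt{\frac2\pi}\,\frac{(-1)^l}{2l+1}A_{jk}\,e^{-i(2l+1)\gamma}.\tag{S5}$$

Multiply Eq. (S5) by $e^{i\gamma+m\cos2\gamma}$ and integrate, using $\int_{-\pi/2}^{\pi/2}e^{m\cos2\gamma-2il\gamma}d\gamma=\pi I_l(m)$. This reproduces Eq. (S4) up to a constant. Adding the adjoint gives

$$\boxed{\;\hat J_Z=K\int_{-\pi/2}^{\pi/2}d\gamma\;e^{-2m\sin^2\gamma}\big(\cos\gamma\,\hat Z_\gamma+i\sin\gamma\,\hat\Pi\hat Z_\gamma\big),\qquad K=\sqrt{\frac{2m}{\pi(1-e^{-4m})}}.\;}\tag{S6}$$

Restabilization thus reads the sign of a slightly tilted quadrature, up to an interference term.

### B. Bound by exponential moments

Substituting $\sin\gamma$ as the integration variable shows that

$$K\int d\gamma\,e^{-2m\sin^2\gamma}\cos\gamma\ge{\rm erf}\sqrt{2m}\ge1-e^{-2m}.$$

Hence

$$1-\hat J_Z\le e^{-2m}+K\int d\gamma\,e^{-2m\sin^2\gamma}\hat B_\gamma,\qquad\hat B_\gamma=\cos\gamma\,(1-\hat Z_\gamma)-i\sin\gamma\,\hat\Pi\hat Z_\gamma.$$

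The operator $\hat B_\gamma$ couples only the eigenvalues $q>0$ and $-q$ of $\hat q_\gamma$. Take any $\mu\ge0$ and put $y=e^{-\mu q}\le1$. On this pair of eigenvalues,

$$(1+\cos\gamma)e^{-\mu\hat q_\gamma}-\hat B_\gamma=\begin{pmatrix}(1+\cos\gamma)\,y&-i\sin\gamma\\ i\sin\gamma&(1+\cos\gamma)/y-2\cos\gamma\end{pmatrix}.$$

The first entry is positive, and the determinant is $2\cos\gamma\,(1+\cos\gamma)(1-y)\ge0$. So $\hat B_\gamma\le(1+\cos\gamma)e^{-\mu\hat q_\gamma}$.

We have $\int(1+\cos\gamma)\,d\gamma=\pi+2$, and $K(\pi+2)/2\le2.06\sqrt m$ for $m\ge5$. For every state and every function $\mu(\gamma)\ge0$, it follows that

$$\boxed{\;\langle\hat E\rangle\le\tfrac12e^{-2m}+2.06\sqrt m\,\sup_{|\gamma|\le\pi/2}\Big[e^{-2m\sin^2\gamma}\big\langle e^{-\mu(\gamma)\hat q_\gamma}\big\rangle\Big].\;}\tag{S7}$$

The probability of ending in $|0_L\rangle$ obeys the same bound with $\hat q_\gamma\to-\hat q_\gamma$.

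## S-III. Exact solution for the target and bin

### A. Reduction to a classical signal

Consider $\varrho(q)=\langle q|\rho|q\rangle$, the block of $\rho$ that is diagonal in the control quadrature. Its integral over $q$ is the state of the target and bin. Since $\hat H$ commutes with $\hat q$, Eq. (S2) gives the closed equation

$$\partial_t\varrho=-i[\hat H(q,t),\varrho]+\mathcal L_{tb}\,\varrho+\frac\kappa2\partial_q(q\varrho)+\frac{\kappa\nu}2\partial_q^2\varrho,\tag{S8}$$

where $\mathcal L_{tb}$ is the dissipator of the target and bin. This is the equation of a quantum system driven by a classical Ornstein–Uhlenbeck process $q(t)$. The state of the target and bin is therefore exactly an average, denoted $\mathbb E$, over the paths

$$e^{\kappa t/2}q(t)=q_0+W(t).$$

Here $q_0$ has the initial quadrature distribution of the control. The process $W$ is a centered Gaussian process, independent of $q_0$, with variance $\nu(e^{\kappa t}-1)$.

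On a given path, pulse $k$ is a beam-splitter of angle $\theta_0+w_k$, where

$$\theta_0=\lambda\tau(2\alpha_c-q_0),\qquad w_k=-\lambda\int_{\text{pulse }k}W\,dt,\qquad S\equiv\sum_k|w_k|\le\lambda\int_0^T|W|\,dt.\tag{S9}$$

It transforms $(\hat a_t,\hat b)^{\mathsf T}$ by the matrix

$$R_\varphi(\theta)=\begin{pmatrix}\cos\theta&-e^{-i\varphi}\sin\theta\\ e^{i\varphi}\sin\theta&\cos\theta\end{pmatrix}.$$

Let $(u,v)^{\mathsf T}$ be the first column of the product of the three matrices. The baths of the two modes are identical, so $\mathcal L_{tb}$ commutes with every beam-splitter. On each path the target therefore undergoes a thermal attenuator of occupation $n$, with its amplitude multiplied by $\sqrt\eta\,u$.

For a control centered at $+\alpha_c$, the angle $\theta_0$ is a centered Gaussian. Its variance is $\sigma^2=\pi^2/(64\bar n)$ for a coherent input and at most $\nu\sigma^2$ for a broadened one. For a control at $-\alpha_c$, the angle is shifted by $\pi$. Since $R_\varphi(\theta+\pi)=-R_\varphi(\theta)$, this shift sends $(u,v)\to-(u,v)$, which is the intended flip. Both branches thus have the same target errors, and we treat only the first.

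### B. Static amplitudes

Set $w_k=0$, $c=\cos\theta_0$ and $s=\sin\theta_0$. Using $1+\omega+\bar\omega=0$, the three pulses give

$$\begin{pmatrix}1\\0\end{pmatrix}\to\begin{pmatrix}c\\s\end{pmatrix}\to\begin{pmatrix}c^2-\bar\omega s^2\\(1+\omega)sc\end{pmatrix}\to\begin{pmatrix}c(1-\bar\omega s^2)\\-\omega s^3\end{pmatrix}\equiv\begin{pmatrix}u_0\\v_0\end{pmatrix},$$

which is Eq. (4).

Define $\Delta(u)={\rm Re}(1-u)+|1-u|$, and put $y=(c+c^2)/2\in[-\tfrac18,1]$. Then

$${\rm Re}(1-u_0)=(1-c)(1-y),\qquad|1-u_0|^2=2\,{\rm Re}(1-u_0)-s^6=(1-c)^2(1-2y+4y^2).$$

The function $1-y+\sqrt{1-2y+4y^2}$ is convex. Its endpoint values are $9/8+\sqrt{21}/4<2.271$ and $\sqrt3$. Since $1-c\le\theta_0^2/2$, we get $\Delta(u_0)\le1.136\,\theta_0^2$.

Changing one pulse angle by $w_k$ changes its matrix by at most $|w_k|$ in norm, so $|u-u_0|\le S$. On every path, therefore,

$$\Delta(u)\le1.136\,\theta_0^2+2S.\tag{S10}$$

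### C. Stranded population

Pulse $k$ rotates the Bloch vector of the amplitude pair by twice its angle. All second derivatives of $|v|^2$ with respect to the three angles are thus at most 2 in magnitude. Taylor's theorem gives

$$|v|^2\le\sin^6\theta_0+\sum_kw_k\,\partial_k|v|^2\big|_{w=0}+S^2.$$

The linear term averages to zero, because $w_k$ is centered and independent of $\theta_0$. The Cauchy–Schwarz inequality gives

$$\mathbb E\,S^2\le\lambda^2T\int_0^T\nu(e^{\kappa t}-1)\,dt\le\tfrac12(\lambda T)^2\nu(e^{\kappa T}-1)\le\frac{0.71\,\kappa T}{\bar n}.$$

For coherent inputs, $\mathbb E\sin^6\theta_0\le15\sigma^6\le0.0551/\bar n^3$. Hence

$$\mathbb E|v|^2\le\varepsilon.\tag{S11}$$

## S-IV. Target cat bias preservation

In this section we prove Eq. (6). By symmetry we may take the target input at $+\alpha$. On each path, the output is a displaced thermal state of amplitude $\sqrt\eta\,\alpha u$ and occupation at most $n$. Therefore

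$$\langle e^{-\mu\hat q_\gamma}\rangle\le\mathbb E\exp\big[-2\mu\sqrt\eta\,\alpha\,{\rm Re}(e^{-i\gamma}u)+\nu\mu^2/2\big].$$

Choose $\mu=2\sqrt\eta\,\alpha\cos\gamma/\nu$, and write $\bar n'=\eta\bar n/\nu\le\bar n$. With $\delta=1-u$, the exponent becomes

$$-2\bar n'\cos^2\gamma+4\bar n'\cos\gamma\,{\rm Re}(e^{-i\gamma}\delta).$$

Moreover, $2\cos\gamma\,{\rm Re}(e^{-i\gamma}\delta)={\rm Re}\,\delta+{\rm Re}(e^{-2i\gamma}\delta)\le\Delta(u)$. Equation (S10) and the independence of $\theta_0$ and $S$ then give, for every $\gamma$,

$$e^{-2\bar n\sin^2\gamma}\langle e^{-\mu\hat q_\gamma}\rangle\le e^{-2\bar n'}\;\mathbb E\,e^{2.272\,\bar n'\theta_0^2}\;\mathbb E\,e^{4\bar n'S}.\tag{S12}$$

The first average is a Gaussian integral. Since $\bar n'\,{\rm Var}\,\theta_0\le\pi^2/64$, it is at most

$$(1-4.544\,\pi^2/64)^{-1/2}<1.83.$$

For the second average, apply Jensen's inequality to the time integral in Eq. (S9):

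$$\mathbb E\,e^{4\bar n'S}\le\frac1T\int_0^T\mathbb E\,e^{4\bar n'\lambda T|W(t)|}\,dt.$$

The variance of $4\bar n'\lambda T\,W(t)$ is at most

$$16\bar n'^2(\lambda T)^2\nu(e^{\kappa T}-1)\le\frac{9\pi^2}4\bar n\kappa T\le h^2.$$

For a standard normal variable $\xi$,

$$\mathbb E\,e^{h|\xi|}=\big[1+{\rm erf}(h/\sqrt2)\big]e^{h^2/2}\le(1+h)e^{h^2/2}.$$

Inserting these bounds into Eq. (S7) with $m=\bar n$ yields

$$p_X^{(t)}\le\tfrac12e^{-2\bar n}+3.77\sqrt{\bar n}\,(1+h)\,e^{-2\bar n'+h^2/2}.$$

Since $\tfrac12\le0.23\sqrt{\bar n}$ for $\bar n\ge5$, Eq. (6) follows.

## S-V. Control cat bias preservation

In this section we prove Eq. (5). Conservation of $\hat q$ is not enough by itself. The gate displaces the conjugate quadrature, and Eq. (S6) shows that restabilization is sensitive to this displacement. We bound its effect for a control at $+\alpha_c$. The other branch follows by replacing $\hat q_\gamma$ with $-\hat q_\gamma$.

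### A. Exponential moment

Fix $\gamma$ and $\mu\ge0$, and let $x=|\sin\gamma|$. Define the positive operator

$$\hat V(t)=e^{-\mu_t\hat q_\gamma}z_t^{\hat N},\qquad\mu_t=\mu e^{-\kappa(T-t)/2},\qquad\ln z_t=2x\lambda\int_t^Te^{\kappa t'/2}\mu_{t'}\,dt',\tag{S13}$$

where $\hat q_\gamma$ acts on the control. At the final time, $\hat V(T)=e^{-\mu\hat q_\gamma}$. There are four contributions to $d\langle\hat V\rangle/dt$.

1. The explicit time dependence gives $\big(-\tfrac\kappa2\mu_t\hat q_\gamma-2x\lambda e^{\kappa t/2}\mu_t\hat N\big)\hat V$.
2. Since $[\hat q,\hat q_\gamma]=2i\sin\gamma$, the Hamiltonian gives $i[\hat H,\hat V]=-2\lambda e^{\kappa t/2}\mu_t\sin\gamma\,\hat G_\varphi\hat V$. This is at most $2x\lambda e^{\kappa t/2}\mu_t\hat N\hat V$, because $\hat G_\varphi$, $\hat N$ and $\hat V$ commute.
3. By Eq. (S2), the control bath gives $\tfrac\kappa2(\mu_t\hat q_\gamma+\nu\mu_t^2)\hat V$.
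4. The other two baths give $\kappa(z_t-1)\big\{[n-(1+n)/z_t]\hat N+2n\big\}\hat V$. This is at most $2\kappa n(z_0-1)\hat V$, provided that $n(z_0-1)<1$.

The terms proportional to $\hat q_\gamma$ and $\hat N$ cancel, leaving

$$\frac{d}{dt}\langle\hat V\rangle\le\big[\tfrac12\kappa\nu\mu_t^2+2\kappa n(z_0-1)\big]\langle\hat V\rangle.$$

A displaced thermal state of amplitude $\beta$ and occupation at most $n$ satisfies

$$\big\langle z_0^{\hat a^\dagger\hat a}\big\rangle\le C\,e^{C|\beta|^2(z_0-1)},\qquad C=\frac1{1-n(z_0-1)}.$$

Evaluating $\langle\hat V(0)\rangle$ with this formula and integrating gives

$$\langle e^{-\mu\hat q_\gamma}\rangle\le C^2e^{2\kappa Tn(z_0-1)}\exp\Big[-2\mu\sqrt\eta\,\alpha_c\cos\gamma+\frac{\nu\mu^2}2+C\bar n(z_0-1)\Big].\tag{S14}$$

Any Hamiltonian or jump operator on the target and bin that commutes with $\hat N$ drops out of this calculation. Kerr terms and dephasing on these two modes therefore leave Eq. (S14) unchanged.

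### B. Choice of $\mu$

We apply Eq. (S7) with $m=4\bar n$, so the weight in the supremum is $e^{-8\bar nx^2}$. For $x>0.6$, take $\mu=0$. The bracket in Eq. (S7) is then at most $e^{-2.88\bar n}$.

For $x\le0.6$, take $\mu=0.4\,\alpha_c$. Then $\ln z_0\le0.6\pi x\,e^{\kappa T/2}\le1.886\,x$, so $z_0\le3.101$ and $C\le1.0215$. We use two elementary inequalities:

$$e^r-1\le r+0.757\,r^2\quad(0\le r\le1.1316),\qquad\cos\gamma\ge1-\tfrac59x^2\quad(x\le0.6).$$

The three terms in the exponent of Eq. (S14) then obey

$$2\mu\sqrt\eta\,\alpha_c\cos\gamma\ge(3.198-1.778x^2)\,\bar n,\qquad\frac{\nu\mu^2}2\le0.327\,\bar n,\qquad C(z_0-1)\le1.927x+2.751x^2.$$

The prefactor in Eq. (S14) is below 1.044. The bracket in Eq. (S7) is thus at most

$$1.044\,\exp\big[-\bar n\,(2.871-1.927x+3.471x^2)\big]\le1.044\,e^{-2.6\bar n},$$

because the minimum of the quadratic exceeds 2.603. Hence

$$p_X^{(c)}\le\tfrac12e^{-8\bar n}+4.31\sqrt{\bar n}\,e^{-2.6\bar n},$$

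which implies Eq. (5).

## S-VI. Target and control phase-flips

### A. Target

On each path, the target passes through a thermal attenuator of transmissivity $\zeta=\eta|u|^2$ and a phase rotation. The rotation conserves parity. The attenuator is pure loss of transmissivity $\zeta/\Gamma$, followed by a quantum-limited amplifier of gain $\Gamma=1+(1-\zeta)n$ [16].

Parity can change only if the first stage removes a photon or the second adds one. Averaged over the inputs of Sec. S-I, the mean number removed is

$$(1-\zeta/\Gamma)\,\bar n\le(1-\zeta)(1+n)\bar n,$$

and the mean number added is at most $(1-\zeta)n(\bar n+1)$. Markov's inequality gives

$$p_Z^{(t)}\le(\nu\bar n+n)\,\mathbb E(1-\zeta).$$

Since $1-\zeta\le\kappa T+|v|^2$, Eq. (S11) yields Eq. (8).

### B. Control: conserved joint parity

Move to the frame generated by the unconditional term $2\lambda\alpha_c\hat G_{\varphi(t)}$. This term performs one complete swap per pulse. Conjugating each $\hat G_\varphi$ by the preceding swaps gives

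$$\hat H'(t)=-\lambda e^{\kappa t/2}\,\hat q\,\hat G_{\varphi'},\qquad\varphi'=0,\ -\frac{2\pi}3,\ 0.\tag{S15}$$

The dissipators are unchanged. Both $\hat q$ and $\hat G_{\varphi'}$ anticommute with $\hat\Pi_c\hat\Pi_t$, so $\hat H'$ conserves this joint parity.

In a quantum-jump unraveling in this frame, the joint parity changes sign only at a loss or gain event in the control or the target. Let $M$ count these events. After three swaps, the target mode of this frame is the laboratory bin. Therefore

$$\Pi_c^{\rm out}\,\Pi_b^{\rm out}=(-1)^M\,\Pi_c^{\rm in}\,\Pi_t^{\rm in}.$$

The control has the correct parity whenever $M=0$ and the bin ends empty. It follows that

$$p_Z^{(c)}\le\langle M\rangle+\langle\hat b^\dagger\hat b\rangle_{\rm out}\le\langle M\rangle+\bar n\varepsilon+n.\tag{S16}$$

### C. Control: number of jumps

A mode with mean photon number $\langle\hat a^\dagger\hat a\rangle$ jumps at the rate $\kappa(\nu\langle\hat a^\dagger\hat a\rangle+n)$. We therefore need the photon numbers during the gate.

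The Hamiltonian does not affect the statistics of $\hat N$, which are those of two displaced thermal modes. Hence

$$\langle\hat N\rangle\le\bar n+2n,\qquad\langle\hat N^2\rangle\le(\bar n+2n)^2+\nu\bar n+2n(1+n)\le\bar n(\bar n+1.07).$$

For the control, write $\hat a_c^\dagger\hat a_c=(\hat q^2+\hat p^2-2)/4$ with $\hat p=\hat q_{\pi/2}$. We have $\langle\hat q^2\rangle\le16\bar n+\nu$ and

$$\frac d{dt}\langle\hat p^2\rangle=4\lambda e^{\kappa t/2}\langle\hat p\,\hat G_\varphi\rangle-\kappa(\langle\hat p^2\rangle-\nu).$$

Using $|\langle\hat p\,\hat G_\varphi\rangle|^2\le\langle\hat p^2\rangle\langle\hat N^2\rangle$ and integrating gives

$$\sqrt{\langle\hat p^2\rangle}\le\sqrt\nu+2r\,t/T,\qquad r^2=1.39\,(\bar n+1.07).$$

The time average of $\langle\hat a_c^\dagger\hat a_c\rangle$ is then at most

$$4\bar n+n+\tfrac12\sqrt\nu\,r+\tfrac13r^2\le5\bar n-\tfrac12.$$

This inequality holds at $\bar n=5$, where the left side is below 24.3, and the left side grows with slope less than 4.6 from there on. Thus

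$$\langle M\rangle\le\kappa T\big[\nu(5\bar n-\tfrac12)+\nu(\bar n+2n)+2n\big]\le6\nu\bar n\kappa T.$$

Together with Eq. (S16), this proves Eq. (7).

## S-VII. Cats of equal size

A cat is resized by changing the constant $m$ in its stabilizer $\mathcal D[\hat a^2-m]$, which conserves parity. For a coherent state of real amplitude $\beta>0$, the choice $\mu=2\beta\cos\gamma$ gives $\langle e^{-\mu\hat q_\gamma}\rangle=e^{-2\beta^2\cos^2\gamma}$. Equation (S7) then bounds the bit-flip probability of resizing by

$$\tfrac12e^{-2m}+2.06\sqrt m\;e^{-2\min(m,\beta^2)}.$$

For enlarging, $\beta^2=\bar n$ and $m=4\bar n$, and the bound is at most $4.2\sqrt{\bar n}\,e^{-2\bar n}$. For shrinking, $\beta^2=4\bar n$ and $m=\bar n$, and it is at most $2.3\sqrt{\bar n}\,e^{-2\bar n}$. Their sum is the value used in the main text.

## S-VIII. Potential hardware realization

We outline a realization at the level of the rotating-wave approximation. To our knowledge, the coupling in Eq. (1) has not been demonstrated at the strengths in Table I.

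At its usual bias point, an asymmetrically threaded SQUID has a nonlinear potential proportional to $\epsilon(t)\sin\hat\phi$, where $\epsilon(t)$ is the flux pump [2,5]. Ideally it has no static Kerr term. If all three modes participate in $\hat\phi$, the cubic term contains

$$(\hat a_c+\hat a_c^\dagger)(\hat a_t+\hat a_t^\dagger)(\hat b+\hat b^\dagger).$$

For mode frequencies $\omega_c$, $\omega_t$ and $\omega_b$, the two-tone pump

$$\epsilon(t)\propto\cos(\omega_ct)\,\sin[(\omega_b-\omega_t)t-\varphi]$$

selects $\hat q\,\hat G_\varphi$. The two tones must be balanced, since an imbalance couples to the other quadrature of the control.

The unconditional term in Eq. (1) is an ordinary beam-splitter of rate $2\lambda\alpha_c$. At $\lambda/2\pi=2$ MHz and $\bar n=10$, this rate is $2\pi\times25$ MHz, close to the peak rate of the shortest pulses studied in Ref. [10].

This term can also be omitted. Equation (S15), applied directly in the laboratory, performs the same CNOT with the same bounds and delivers the target to the bin with a known phase. Both modes then need a stabilizer. The two CNOTs that a bulk data cat undergoes in each syndrome round return it to its original mode.
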